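# Compact binary coalescences: Sharp bounds on the supertranslation ambiguity in angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The initial angular momentum and the final spin of a radiating system refer to rotations that differ by a supertranslation. The balance law relating them therefore contains a supermomentum term. Ashtekar, De Lorenzo and Khera estimated this term to be of second order in the kick velocity for asymptotically stationary systems, and left its size open otherwise. We bound it in exact general relativity without assuming stationarity. For any final state of freely moving bodies, it is controlled by their kinetic energy in the final rest frame. It thus vanishes for a single remnant and is small for mergers that eject matter. For arbitrary non-negative initial and final mass aspects it never exceeds $2\lambda\,GM_{\rm ADM}^2$, where $\lambda=0.6627\ldots$ is the Laplace limit constant. The leading constants in both bounds are optimal among data satisfying Einstein's equations at null infinity.

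## I. Introduction

This paper determines how large the supertranslation ambiguity in angular momentum can be in a compact binary coalescence (CBC), or in a more general gravitational encounter.

The symmetry group of null infinity $\mathscr I^+$ is the Bondi-Metzner-Sachs (BMS) group [1]. The distant past and the distant future each select a Poincaré subgroup of it [2], and gravitational memory makes the two subgroups differ. Ashtekar, De Lorenzo and Khera (ADK) [3] worked out the consequence for CBCs. The final spin $\vec S$ is related to the initial angular momentum $\vec J$ by

$$\vec S=\vec J+\vec{\mathcal F}+\vec\Delta ,\tag{1.1}$$

where $\vec{\mathcal F}$ is the Ashtekar-Streubel flux [4] and $\vec\Delta$ is a supermomentum. For systems that become stationary at both ends of $\mathscr I^+$, they estimated $\vec\Delta$ to be of order $GME_{\rm rad}v^2$, where $v$ is the kick velocity. This estimate has since been used to justify dropping $\vec\Delta$ in tests of waveform models [5]. ADK also stressed that without stationarity they had no control over $\vec\Delta$. That caveat matters, because ejected matter, an unbound initial orbit and a scattering outcome each violate their hypothesis.

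Later work has gone in three directions.

- The spin of a *single* stationary body has been shown to be supertranslation invariant [6–8].
- Supertranslation invariant angular momenta have been constructed, notably by Chen, Wang, Wang and Yau (CWY) [9]; see also [10,11]. He, Wu and Xie [12] showed that the CWY correction vanishes for a binary in the linearized quadrupole approximation, and left the nonlinear case open.
- In scattering theory, a "static" loss of angular momentum was found at order $G^2$ [13]. It was then expressed in closed form for any number of particles [14,15] and related to the choice of BMS frame [16,17]. Its study continues [18].

These works give definitions, invariance statements and formulas. To our knowledge, none gives a non-perturbative bound on $\vec\Delta$.

We prove two such bounds. All quantities below refer to the final rest frame, and $(E_{\rm rad},\vec P_{\rm rad})$ is the radiated 4-momentum. First, suppose that the initial and final states consist of freely moving bodies, with total kinetic energies $K_-$ and $K_+$. Then

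$$|\vec\Delta|\le G K_+\big(2E_{\rm rad}+3|\vec P_{\rm rad}|+12K_-\big).\tag{1.2}$$

The last term can be omitted if the initial state is a single bound system. Second, suppose only that the initial and final mass aspects are non-negative. Then

$$|\vec\Delta|\le 2\lambda\,G\,\big(M_{\rm ADM}^2-M_{\rm rad}^2\big),\qquad \lambda=\max_{y>0}\frac{y}{\cosh y}=0.66274\ldots,\tag{1.3}$$

where $M_{\rm rad}^2=E_{\rm rad}^2-|\vec P_{\rm rad}|^2\geq 0$. The coefficient of $E_{\rm rad}$ in (1.2) and the constant in (1.3) cannot be lowered. No expansion in $G$ or in velocities is involved.

Section II fixes the setting and expresses $\vec\Delta$ in closed form. Section III proves the bounds, passing from a single remnant to the general case. It also gives a bound in terms of the memory amplitude and a sharp bound on the CWY correction. Section IV discusses the implications, and Appendix A proves optimality. We set $c=1$.

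## II. The supermomentum term

We first collect the facts about $\mathscr I^+$ that we need. We then identify $\vec\Delta$ and eliminate the memory from it. The ingredients of this section are known, but we derive the final formula because the constants matter later.

### A. Asymptotic data

A Bondi frame provides coordinates $(u,\hat x)$ on $\mathscr I^+$, with $\hat x$ on the unit sphere. Let $D_A$ be the derivative operator of that sphere, $\langle f\rangle$ the average of $f$ over it, and TF the trace-free part. The shear $C_{AB}$, the news $N_{AB}=\partial_uC_{AB}$ and the mass aspect $m$ obey [19]

$$G\,\partial_u m=-\tfrac18N_{AB}N^{AB}-4\pi G\,T+\tfrac14D^AD^BN_{AB},\tag{2.1}$$

where $T\ge0$ is the energy flux of massless matter, if there is any. We make three standing assumptions.

1. $N_{AB}$, $T$ and their angular derivatives are $O(|u|^{-1-\epsilon})$ for some $\epsilon>0$.
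2. The BMS charges have limits as $u\to\pm\infty$. In vacuum this follows from the first assumption, since the fluxes converge.
3. The final Bondi 4-momentum is future directed and timelike.

Let $m_\pm(\hat x)$ be the limits of $m$ as $u\to\pm\infty$. In Newman-Penrose notation, $Gm_\pm$ are the limits of $-{\rm Re}\,\Psi_2^\circ$. Define the angular distribution of radiated energy and the memory by

$$e(\hat x)=\int\!du\,\Big(\frac{N_{AB}N^{AB}}{8G}+4\pi T\Big)\ge0,\qquad [C]_{AB}=\int\!du\,N_{AB}.$$

Integrating (2.1) gives

$$D^AD^B[C]_{AB}=4G\,(m_++\nu),\qquad \nu:=e-m_- .\tag{2.2}$$

The left side has no $\ell\le1$ harmonics, which expresses conservation of 4-momentum.

Except where stated, we use a Bondi frame in which the final 3-momentum vanishes. Then

$$\langle m_+\rangle=M_+,\qquad\langle m_+\hat x\rangle=0,\qquad\langle\nu\,\hat x\rangle=0,\tag{2.3}$$

while $E_{\rm rad}=\langle e\rangle$ and $\vec P_{\rm rad}=\langle e\hat x\rangle$. The initial 4-momentum $(M_++E_{\rm rad},\vec P_{\rm rad})$ is the ADM 4-momentum [20]. Hence

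$$M_{\rm ADM}^2-M_{\rm rad}^2=M_+(M_++2E_{\rm rad}).\tag{2.4}$$

The stationarity condition of ADK implies that $m_-$ and $m_+$ are constant in their respective rest frames. Adapting their term, we call an end of $\mathscr I^+$ *tame* if it has this property. We do not assume tameness unless we say so.

### B. Past and future rotations

Under the change $\tilde u=u-s(\hat x)$, the limits of the shear change by $-2(D_AD_Bs)^{\rm TF}$, and

$$D^AD^B\,2(D_AD_Bs)^{\rm TF}=D^2(D^2+2)s .$$

The kernel of this operator consists of the translations, $\ell\le1$. Each end therefore has a 4-parameter family of cuts on which $D^AD^BC_{AB}\to0$, and this family defines its Poincaré group [2]. When the limiting shears are purely electric, as in [3], these are the asymptotically shear-free cuts.

Choose the cuts $u={\rm const}$ from the past family. By (2.2), the cuts $\tilde u={\rm const}$ belong to the future family if

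$$s=2G\,\Gamma(m_++\nu).\tag{2.5}$$

Here $\Gamma$ equals $2[D^2(D^2+2)]^{-1}$ on harmonics with $\ell\geq2$, and zero on those with $\ell\le1$.

The rotations tangent to the past cuts are $\vec R=\hat x\times\vec\nabla$. Those tangent to the future cuts are $\vec R+(\vec Rs)\,\partial_u$. The BMS charge $Q_\xi$ [19,21] is linear in the generator $\xi$, and $Q_{f\partial_u}=\langle fm\rangle$. With this normalization, angular momentum is minus the charge of a rotation. Indeed, the translation $s=-\vec a\cdot\hat x$ then shifts it by $-\vec a\times\vec P$, as it should.

Let $\vec J$ be the initial angular momentum associated with $\vec R$, and $\vec{\mathcal F}$ its total change along $\mathscr I^+$. The final spin $\vec S$ is the final angular momentum associated with the future rotations. Linearity of the charge gives (1.1), with

$$\vec\Delta=-\langle m_+\,\vec Rs\rangle .\tag{2.6}$$

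By (2.3), this is unaffected by translating either family of cuts.

ADK state the same law in the initial center of mass frame. For a kick along the first axis, our $\vec R$ corresponds to their $(R_1,\ \gamma(R_2+vK_3),\ \gamma(R_3-vK_2))$. Up to sign conventions, their three supermomentum terms are $(\Delta_1,\ \Delta_2/\gamma,\ \Delta_3/\gamma)$.

### C. A closed expression

The operator $\Gamma$ is symmetric, $\vec R$ is antisymmetric, and they commute. Hence $\langle m_+\vec R\,\Gamma m_+\rangle=0$, and (2.5) and (2.6) give

$$\vec\Delta=2G\,\langle\nu\,\vec R\,\Gamma m_+\rangle .\tag{2.7}$$

To evaluate $\Gamma$, take a 4-velocity $(\gamma,\vec w)$ and set

$$W=\gamma-\vec w\cdot\hat x,\qquad w=|\vec w|=\sqrt{\gamma^2-1}.$$

A body of unit mass with this 4-velocity has mass aspect $W^{-3}$, with $\langle W^{-3}\rangle=\gamma$ and $\langle W^{-3}\hat x\rangle=\vec w$. On functions of $W$,

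$$D^2=(2\gamma W-W^2-1)\,\partial_W^2+2(\gamma-W)\,\partial_W .$$

It follows that $(D^2+2)(W\ln W)=4\gamma-3W-W^{-1}+2\gamma\ln W$, and then that

$$D^2(D^2+2)(W\ln W)=2W^{-3}+6W-8\gamma .$$

We thus recover the familiar result (see, e.g., [16,17])

$$\Gamma\,W^{-3}=W\ln W\quad\text{modulo }\ell\le1 .\tag{2.8}$$

As $\gamma\to\infty$, $\gamma^{-1}W^{-3}$ tends to a unit point mass. So, modulo $\ell\le1$, the kernel of $\Gamma$ is $(1-\hat x\cdot\hat x')\ln(1-\hat x\cdot\hat x')$. By (2.3), terms with $\ell\le1$ drop out of (2.7), and

$$\vec\Delta=2G\,\big\langle\!\big\langle\,m_+(\hat x)\,\nu(\hat x')\;(\hat x\times\hat x')\,\ln(1-\hat x\cdot\hat x')\,\big\rangle\!\big\rangle ,\tag{2.9}$$

where both directions are averaged. For point particles this is the pair sum of [14,15], with the radiated energy included among the sources.

Two features of (2.9) will be used repeatedly. By (2.3), any constant may be added to the logarithm. Also, the kernel averages to zero in each variable, so any constant may be subtracted from $m_+$ or $\nu$. The natural measure of their size is therefore the seminorm

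$$\|f\|:=\inf_{c\in\mathbb R}\ \langle|f-c|\rangle .$$

## III. Bounds on the ambiguity

We consider three increasingly general final states: a single remnant, any collection of freely moving bodies, and an arbitrary non-negative mass aspect. We then return to the setting of ADK and locate the effect of order $v^2$.

### A. Case (i): A single remnant

If the future is tame, then $\Gamma m_+=0$, and (2.7) gives

$$\vec\Delta=0 .\tag{3.1}$$

This holds for every kick, every memory and every initial state. It is the supertranslation invariance of spin found in [6–8], applied to (1.1). In particular, the three terms that ADK bounded at order $v^2$ vanish to all orders.

The converse also holds. Suppose $m_+$ is not constant. It has no dipole, so $f:=R_k\Gamma m_+\neq0$ for some $k$. Take $e=E_{\rm rad}(1+\delta f)$, with $\delta>0$ small enough that $e>0$, and take $m_-=M_++E_{\rm rad}$. By Appendix A these data are realized by a news tensor, and (2.7) gives

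$$\Delta_k=2GE_{\rm rad}\,\delta\,\langle f^2\rangle>0 .\tag{3.2}$$

Thus $\vec\Delta$ vanishes for all radiation patterns if and only if the future is tame.

*Remark.* The cancellation can be checked in the initial rest frame. There $m_+\propto W^{-3}$ with $W=\gamma(1-vx_1)$. The vector field $Y^A=R_2^A+vD^Ax_3$ satisfies $Y^AD_AW=\frac12(D\cdot Y)W$. One integration by parts then gives $\langle m_+(Y^AD_As-\frac12s\,D\cdot Y)\rangle=0$. This uses the BMS boost $D^A\kappa\,\partial_A-u\kappa\,\partial_u$, whose two terms appear with the opposite relative sign in the arXiv version of [3].

### B. Case (ii): Ejecta and several bodies

We call an end *free* if its mass aspect is a superposition of those of uniformly moving bodies:

$$m_\pm=\int d\rho_\pm(\vec w)\;W^{-3},\qquad K_\pm:=\int d\rho_\pm\,(\gamma-1).\tag{3.3}$$

Here $\rho_\pm$ is a finite positive measure of compact support, giving the distribution of rest mass over velocities. A bound subsystem counts as one body. Finite sums describe scattering states [7,17], and continuous measures describe ejecta. Note that $K_+$ is the final Bondi mass minus the total final rest mass.

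**Theorem 1.** *If the future is free, then*

$$|\vec\Delta|\le2G\,K_+\|\nu\| .\tag{3.4}$$

*Moreover,*

$$\|\nu\|\le E_{\rm rad}+\tfrac32|\vec P_{\rm rad}|\qquad\text{if the past is tame,}\tag{3.5}$$

$$\|\nu\|\le E_{\rm rad}+\tfrac32|\vec P_{\rm rad}|+6K_-\qquad\text{if the past is free.}\tag{3.6}$$

*Proof.* We start from the inequality

$$\sin\theta\,\big|\ln(1-2\tau\cos\theta+\tau^2)\big|\le\tau,\qquad \tau\geq0,\quad 0<\theta<\pi.\tag{3.7}$$

The logarithm vanishes at $\tau=0$. Its $\tau$-derivative is

$$\frac{2(\tau-\cos\theta)}{(\tau-\cos\theta)^2+\sin^2\theta},$$

whose modulus is at most $1/\sin\theta$. Integrating proves (3.7).

Next insert (3.3) and (2.8) in (2.7), using $\vec RW=\vec w\times\hat x$. Because $\nu$ has no dipole, we may add to $\ln W$ a different constant for each velocity. We choose it so that

$$\vec\Delta=2G\int d\rho_+\,\langle\nu\,\vec k_w\rangle,\qquad \vec k_w:=(\vec w\times\hat x)\,\ln\frac{2W}{1+\gamma}.\tag{3.8}$$

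Let $\theta$ be the angle between $\vec w$ and $\hat x$, and put $\tau=w/(1+\gamma)$. Then

$$\frac{2W}{1+\gamma}=1-2\tau\cos\theta+\tau^2,\qquad w\tau=\gamma-1 .$$

So (3.7) gives the pointwise bound

$$|\vec k_w|\le\gamma-1.\tag{3.9}$$

Axial symmetry about $\vec w$ gives $\langle\vec k_w\rangle=0$, so a constant may be subtracted from $\nu$. This proves (3.4).

If the past is tame, then $m_-=M_{\rm ADM}W^{-3}$ with $M_{\rm ADM}\vec w=\vec P_{\rm rad}$. For $w>0$, the function $W^{-3}-\gamma^{-3}$ has the sign of $\cos\theta$. Hence

$$\langle|W^{-3}-\gamma^{-3}|\rangle=\frac1{4w}\Big[\frac1{(\gamma-w)^2}+\frac1{(\gamma+w)^2}-\frac2{\gamma^2}\Big]=w\Big(1+\frac1{2\gamma^2}\Big)\le\tfrac32w .$$

Together with $\|e\|\le E_{\rm rad}$, this proves (3.5).

If the past is free, let $q_w=W^{-3}-\gamma-3\vec w\cdot\hat x$ be the $\ell\ge2$ part of $W^{-3}$. Up to a constant,

$$\nu=e-3\vec P_{\rm rad}\cdot\hat x-\int d\rho_-\,q_w .$$

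The first two terms contribute at most $E_{\rm rad}+\frac32|\vec P_{\rm rad}|$ to $\|\nu\|$. It remains to show that $\|q_w\|\le6(\gamma-1)$.

Direct integration gives $\langle W^{-6}\rangle=1+4w^2+\frac{16}5w^4$. Subtracting the $\ell\le1$ contribution $\gamma^2+3w^2$ leaves $\langle q_w^2\rangle=\frac{16}5w^4$. For $\gamma\le2$, the Cauchy-Schwarz inequality gives

$$\|q_w\|\le\tfrac4{\sqrt5}(\gamma+1)(\gamma-1)\le6(\gamma-1).$$

For $\gamma\ge2$ we use instead $\|q_w\|\le\gamma+\frac32w$. The ratio of this to $\gamma-1$ is decreasing in $\gamma$ and is less than $5$ at $\gamma=2$. This proves (3.6). ∎

Theorem 1 contains (1.2). If nothing is known about the past, one can use the memory instead. Let

$$H:=\max_{\hat x}\Big(\tfrac12[C]_{AB}[C]^{AB}\Big)^{1/2}.$$

This is the largest permanent change of the strain $r|h_+-ih_\times|$ over the sky.

**Theorem 2.** *If the future is free, then for any initial state*

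$$|\vec\Delta|\le\frac\pi2\,K_+H .\tag{3.10}$$

*Proof.* Fix a unit vector $\hat k$, and write $R=\hat k\cdot\vec R$. By (2.8), $m_+=\frac12D^2(D^2+2)\int d\rho_+\,W\ln W$ modulo $\ell\le1$. Also $D^2(D^2+2)s=D^AD^B[C]_{AB}$, and $s$ has only $\ell\geq2$ harmonics. Integrating (2.6) by parts therefore gives

$$\hat k\cdot\vec\Delta=\tfrac12\int d\rho_+\,\big\langle[C]^{AB}\,X_{AB}\big\rangle,\qquad X_{AB}:=\big(D_AD_B\,R(W\ln W)\big)^{\rm TF}.$$

Put $\vec p=\hat k\times\vec w$, so that $RW=\vec p\cdot\hat x$. The Hessians of $W$ and of $\vec p\cdot\hat x$ are pure trace. Hence

$$X_{AB}=\frac2W\big(D_{(A}W\,Z_{B)}\big)^{\rm TF},\qquad Z_A=D_A(\vec p\cdot\hat x)-\frac{\vec p\cdot\hat x}{2W}\,D_AW .$$

Take the polar axis along $\vec w$ and measure $\varphi$ from $\vec p$. The orthonormal components of $Z_A$ are

$$Z_\theta=\tfrac12|\vec p|\cos\varphi\,\Big(\cos\theta+\frac{\gamma\cos\theta-w}{W}\Big),\qquad Z_\varphi=-|\vec p|\sin\varphi .$$

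The fraction is the cosine of the aberrated angle, so it lies in $[-1,1]$. Thus $|Z|\le|\vec p|\le w$.

In two dimensions $|(a_{(A}b_{B)})^{\rm TF}|=|a||b|/\sqrt2$. Since $|DW|=w\sin\theta$, we get $|X|\le\sqrt2\,w^2\sin\theta/W$. Finally,

$$\Big\langle\frac{\sin\theta}W\Big\rangle=\frac12\int_0^\pi\frac{\sin^2\theta\,d\theta}{\gamma-w\cos\theta}=\frac{\pi(\gamma-1)}{2w^2}.$$

With $|[C]|\le\sqrt2H$, this gives (3.10). ∎

*Remarks.*

1. The proof of Theorem 2 does not use the fact that the cuts $u={\rm const}$ belong to the past family. It bounds the error in the final spin in *any* supertranslated frame, with $H$ the largest late-time strain in that frame.

2. The normalization and sign can be checked against scattering theory. For slow bodies, $q_w\simeq6(\vec v\cdot\hat x)^2-2v^2$ and $\vec k_w\simeq-(\vec v\times\hat x)(\vec v\cdot\hat x)$. Neglecting $e$, Eq. (3.8) becomes
$$\vec\Delta\simeq\tfrac85G\sum_{a\in{\rm out}}\sum_{b\in{\rm in}}M_aM_b\,(\vec v_a\times\vec v_b)(\vec v_a\cdot\vec v_b).$$
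Consider two bodies with reduced mass $\mu$, relative speed $v$ and impact parameter $b$, deflected by the small angle $\chi=2G(M_1+M_2)/(bv^2)$. The formula gives a loss $\frac45G\mu^2v^4\sin2\chi\simeq\frac{16}5G^2M_1M_2\,\mu v^2/b$. This is the low-velocity limit of the result of [13]. It also shows that the term $GK_+K_-$ in (1.2) has the right order.

### C. Case (iii): Arbitrary non-negative mass aspects

We now drop the description in terms of bodies. Let $y_0=1.19967\ldots$ be the positive root of $y\tanh y=1$. Then

$$\lambda=\frac{y_0}{\cosh y_0}=\frac1{\sinh y_0}$$

is the constant of (1.3). It is known in celestial mechanics as the Laplace limit.

**Theorem 3.** *If $m_+\ge0$, then*

$$|\vec\Delta|\le2\lambda\,G\,M_+\|\nu\| .\tag{3.11}$$

*If also $m_-\ge0$, then $|\vec\Delta|\le2\lambda\,G\,(M_{\rm ADM}^2-M_{\rm rad}^2)$.*

*Proof.* We first find constants $a,b$ such that

$$\sin\theta\,\big|\ln(1-\cos\theta)-a\big|-b\cos\theta\le\lambda\qquad(0<\theta<\pi).\tag{3.12}$$

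Put $\cos\theta=\tanh y$ and multiply by $\cosh y$. Then (3.12) reads

$$|y+\ln\cosh y+a|\le\lambda\cosh y+b\sinh y\qquad(y\in\mathbb R).$$

Define

$$f(y)=\lambda\cosh y-y,\qquad g(y)=\ln\cosh y+a-b\sinh y .$$

The upper inequality is $g(y)\le f(y)$, and the lower one is $-g(-y)\le f(-y)$. So (3.12) is equivalent to $|g|\le f$ on the real line.

Write $t=\sinh y$ and $t_0=\sinh y_0=1/\lambda$. Choose $b=t_0/(1+t_0^2)$, and fix $a$ by $g(y_0)=0$. We also have $f(y_0)=0$. The derivatives with respect to $y$ are

$$f'=\frac{t-t_0}{t_0},\qquad g'=\frac{(t-t_0)(1-tt_0)}{(1+t_0^2)\sqrt{1+t^2}} .$$

The Cauchy-Schwarz inequality gives $|1-tt_0|\le\sqrt{1+t^2}\sqrt{1+t_0^2}$. Therefore

$$|g'|\le\frac{|t-t_0|}{\sqrt{1+t_0^2}}\le|f'| .$$

Since $f'$ has the sign of $y-y_0$, integrating from $y_0$ gives $|g|\le f$. This establishes (3.12).

Now write (2.9) as $\vec\Delta=2G\langle\nu\vec V\rangle$, where

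$$\vec V(\hat x')=\big\langle m_+(\hat x)\,(\hat x\times\hat x')\ln(1-\hat x\cdot\hat x')\big\rangle_{\hat x}.$$

The vector $\vec V(\hat x')$ is orthogonal to $\hat x'$. Choose the third axis along $\hat x'$ and the first so that $|\vec V|=\langle m_+x_1\ln(1-x_3)\rangle$. Because $m_+$ has no dipole,

$$|\vec V|=\big\langle m_+\big[x_1\big(\ln(1-x_3)-a\big)-b\,x_3\big]\big\rangle .$$

Since $|x_1|\le\sin\theta$, the bracket is at most $\lambda$ by (3.12). Positivity of $m_+$ then gives $|\vec V|\le\lambda M_+$. As $\langle\vec V\rangle=0$, (3.11) follows.

If $m_-\ge0$, then $\|\nu\|\le\langle e\rangle+\langle m_-\rangle=M_++2E_{\rm rad}$. Eq. (2.4) completes the proof. ∎

*Remark.* Positivity of $m_+$ cannot simply be dropped. Multiplying the $\ell\ge2$ part of $m_+$ in (3.2) by a large number, with $e$ fixed, makes $\vec\Delta$ arbitrarily large without changing any 4-momentum. One bound does survive with no sign condition. Adding $\ln2$ to the logarithm in (2.9) and using (3.7) at $\tau=1$ gives

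$$|\vec\Delta|\le2G\,\|m_+\|\,\|\nu\| .\tag{3.13}$$

### D. The effect of order $v^2$

Let both ends be tame, as in [3]. In this subsection we work in the *initial* rest frame, where $m_-$ is constant and $m_+=M_+W^{-3}$.

Eq. (2.6), evaluated in this frame with $s$ restricted to $\ell\ge2$, defines a different vector $\vec\Delta_0$. It is the change in the remnant's *total* angular momentum on passing from the past cuts to the future cuts. It is also the final value of the CWY correction [9,12], whose shear potential equals $2s$.

The steps leading to (2.7) are unchanged, so $\vec\Delta_0=2G\langle e\,\vec R\,\Gamma m_+\rangle$. Now $e$ does have a dipole. However, momentum conservation makes that dipole antiparallel to $\vec w$, so $\langle e\,\vec w\times\hat x\rangle=0$. We may thus again add any constant to $\ln W$, and (3.9) yields

$$\vec\Delta_0=2GM_+\langle e\,\vec k_w\rangle,\qquad|\vec\Delta_0|\le2G\,M_+(\gamma-1)\,E_{\rm rad}.\tag{3.14}$$

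This holds for any kick. For small kicks,

$$\vec\Delta_0=-2GM_+\,\vec v\times(\mathsf T\vec v)+O(GM_+E_{\rm rad}v^3),\qquad \mathsf T_{ij}=\langle e\,x_ix_j\rangle .$$

So an effect of the size estimated by ADK does exist, but it lies in the orbital angular momentum of the remnant. Its leading term is non-zero unless the kick is along a principal axis of $\mathsf T$. Eq. (3.14) also gives the nonlinear value of the correction studied in [12].

## IV. Discussion

The size of the supermomentum term is set by the relative motion of the bodies in the final state. A kick moves the final state as a whole and by itself produces no such term. The consequences depend on the outcome of the encounter.

**A single remnant.** The term is exactly zero. This includes captures from unbound orbits, which lie outside the hypotheses of [3].

**A bound binary that ejects matter.** Since $|\vec P_{\rm rad}|\le E_{\rm rad}$, Theorem 1 gives $|\vec\Delta|\le5GK_+E_{\rm rad}$, however the ejecta and the radiation are distributed. Here $\vec S$ includes the angular momentum of the ejecta about the final center of mass.

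As an illustration, take a neutron star binary with $M=2.7M_\odot$ that ejects $0.05M_\odot$ at speeds up to $0.3$. Suppose it emits $0.2M_\odot$ in gravitational waves and neutrinos, treated as massless. Then $K_+\le2.5\times10^{-3}M_\odot$, and $|\vec\Delta|<4\times10^{-4}\,GM^2$. The practical conclusion of ADK thus extends to these systems, although they are not tame.

**A general encounter.** With non-negative mass aspects, the term is less than $1.33\,GM_{\rm ADM}^2$. Appendix A shows that Einstein's equations on $\mathscr I^+$ allow values arbitrarily close to $2\lambda GM_{\rm ADM}^2$. The possibility of an order-one ambiguity raised in [3] therefore cannot be excluded by those equations. For free final states, however, (3.4) shows that it requires $K_+\|\nu\|$ to be comparable to $M_{\rm ADM}^2$.

These results have limits. The fall-off conditions, the form (3.3) and the positivity of $m_\pm$ are hypotheses on the asymptotic data, and we have not derived them from Cauchy data. The bounds concern the two ends of $\mathscr I^+$, not finite retarded times. The constants $3$ and $12$ in (1.2) and $\pi/2$ in (3.10) are not claimed to be optimal. Finally, optimality of the other constants is proved among data on $\mathscr I^+$. Whether complete space-times come close to saturating (1.3) is a dynamical question that remains open.

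## Appendix A: Optimality of the constants

We first show that (2.2) is the only restriction that (2.1) places on smooth $m_\pm$ and smooth $e>0$.

Suppose $m_++e-m_-$ has no $\ell\le1$ part. Define $s$ by (2.5), and set $B_{AB}=2(D_AD_Bs)^{\rm TF}$. Choose a smooth function $\phi_0(u)$ of compact support with $\int\phi_0\,du=1$. Spread it out enough that

$$e_0:=\frac{B_{AB}B^{AB}}{8G}\int\phi_0^2\,du<e\quad\text{everywhere.}$$

For $i=1,2,3$, let $t^{(i)}_{AB}=(D_Ax_i\,D_Bx_i)^{\rm TF}$. The function $\Sigma=\sum_i|t^{(i)}|^2=\frac12\sum_i(1-x_i^2)^2$ is strictly positive. Choose smooth $\phi_i(u)$ with $\int\phi_i\,du=0$ and $\int\phi_i^2\,du=1$, such that $\phi_0,\dots,\phi_3$ have disjoint compact supports. Set

$$N_{AB}=\phi_0\,B_{AB}+\sqrt{\frac{8G(e-e_0)}{\Sigma}}\;\sum_{i=1}^3\phi_i\,t^{(i)}_{AB}.$$

This smooth news tensor has compact support, memory $B_{AB}$ and energy distribution $e$. With $T=0$, Eq. (2.1) evolves $m_-$ into $m_+$, as required.

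The kernels in (2.9) and (3.8) are continuous. We may therefore approximate point masses on the sphere by smooth positive functions. Let $\delta_{\pm\hat z}$ denote the even distribution of unit average supported at $\hat z$ and $-\hat z$.

**Theorem 1.** Let the final state consist of two equal bodies with total rest mass $\rho$ and velocities $\pm\vec v$, at angle $\theta$ to $\hat z$. Let $e\to E_{\rm rad}\,\delta_{\pm\hat z}$ through even functions, and let $m_-$ be constant. The past is then tame and $\vec P_{\rm rad}=0$. From (3.8),

$$\frac{|\vec\Delta|}{2GK_+E_{\rm rad}}\to\frac{w\sin\theta\ {\rm artanh}(v\cos\theta)}{\gamma-1}.$$

As $v\to0$ this tends to $\sin2\theta$, which equals $1$ at $\theta=\pi/4$. So the factor $2$ in (1.2) and (3.4) is optimal.

The same computation applies to (3.14). There one adds to $e$ the dipole $-3M_+\vec w\cdot\hat x$ required by momentum conservation. This keeps $e$ positive and has a negligible effect when $v\to0$ is taken first.

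**Theorem 3.** Let $e=\varepsilon$ be constant. Let $m_+\to M_+\delta_{\pm\hat z'}$ and $m_-\to(M_++\varepsilon)\,\delta_{\pm\hat z}$ through even positive functions, for instance those of two-body states with $\gamma\to\infty$. Write $\hat z\cdot\hat z'=\cos\theta=\tanh y$. Then (2.9) gives

$$|\vec\Delta|\to2GM_+(M_++\varepsilon)\,\sin\theta\ {\rm artanh}(\cos\theta)=2GM_+(M_++\varepsilon)\,\frac y{\cosh y}.$$

At $y=y_0$, and as $\varepsilon\to0$, this tends to $2\lambda GM_{\rm ADM}^2$. So $\lambda$ is optimal in (1.3) and (3.11). The extremal data describe two ultrarelativistic bodies deflected by about $33.5^\circ$ with negligible radiated energy.
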